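\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Li}{Li}
\def\CC{\mathbb{C}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Ft{F^{\mathrm{trig}}}

\title{Short proofs for Legendre transforms of $\vee$-systems and trigonometric WDVV solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Feigin, Kaminski and Strachan showed that Legendre transformations take the multi-parameter rational WDVV solutions of types $A_n$ and $B_n$ to trigonometric ones, and they determined when a multi-parameter trigonometric function of type $A$ is a solution.
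We give short, self-contained proofs of these results in their full generality.
The type $A$ transform is reduced to one identity between quadratic forms, and the WDVV criterion to one product of three vectors.
\end{abstract}

\section{Introduction}\label{sn.intro}
For a function $F(x^1,\dots,x^n)$, write $F_i$ for the matrix with entries $\partial_i\partial_r\partial_sF$. Let $\eta$ be a constant non-degenerate matrix of the form $\sum_i q_i(x)F_i$, called the metric. Then $F$ solves the generalised Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations if
\begin{equation}\label{wdvv}
    F_i\eta^{-1}F_j=F_j\eta^{-1}F_i \qquad (1\le i,j\le n).
\end{equation}
We work locally, with fixed branches of all multivalued functions. The Hessian $(F_{\alpha\beta})$, viewed as a bilinear form, is denoted by $F''$. The sign $\doteq$ means that the difference of the two sides does not depend on the point.

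The following symmetry of \eqref{wdvv} is due to Dubrovin. As in \cite{FKS}, it is considered up to coordinate shifts and quadratic terms.

\begin{dfn}\label{dfn.lt}\cite{D}
Fix $\gamma\in\{1,\dots,n\}$. The Legendre transform $\widehat F=S_\gamma(F)$ and its coordinates $\hat x=(\hat x^1,\dots,\hat x^n)$ are determined by
\begin{equation}\label{lt}
    \eta(\hat x,u)\doteq F''(\partial_\gamma,u),\qquad
    \widehat F''(u,u)\doteq F''(u,u)\qquad\text{for all } u\in\CC^n,
\end{equation}
where $\widehat F$ is differentiated with respect to $\hat x$.
\end{dfn}
\noindent These conditions keep their form if one linear change of coordinates is applied to all of $x$, $\hat x$, $u$ and $\partial_\gamma$.

Among the rational solutions given by Veselov's $\vee$-systems \cite{V} are two multi-parameter families, of types $A_n$ and $B_n$, due to Chalykh and Veselov \cite{CV}. Following examples of Riley and Strachan \cite{RS} and of Stedman and Strachan \cite{SS}, Feigin, Kaminski and Strachan \cite{FKS} proved that every $S_\gamma$ takes these families to trigonometric solutions; see also Kaminski's thesis \cite{K}. The latter solutions are built from the function
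\[
    f(z)=\tfrac16z^3-\tfrac14\Li_3(e^{-2z}),\qquad f''(z)\doteq\log\sinh z,\qquad f'''(z)=\coth z,
\]
which is even up to quadratic terms. In type $B_n$ the result belongs to a family of Pavlov \cite{P} and of Alkadhem and Feigin \cite{AF}.

To describe the result in type $A_n$, fix $m_1,\dots,m_n\in\CC^\times$ and put
\[
    \ell(u)=\sum_{i=1}^n m_iu_i,\qquad \one=(1,\dots,1),\qquad M=\ell(\one).
\]
Products and powers of vectors, such as $uw$ and $u^2$, are taken componentwise. The transform is then a member of the family
\begin{equation}\label{trig}
    \Ft(y)=\sum_{i<j}m_im_jf(y_i-y_j)+\frac a6\,\ell(y)^3+\frac b2\,\ell(y)\ell(y^2)+\frac c6\,\ell(y^3),
\end{equation}
where $a,b,c\in\CC$. Theorem 4.1 of \cite{FKS} gives the relation between $a,b,c,M$ under which \eqref{trig} is a solution. It extends the case $m_i=1$, due to Hoevenaars and Martini \cite{HM}, and multi-parameter cases from \cite{P,R,AF}. Its proof, the longest in \cite{FKS}, inverts $\eta$ and expands every entry of \eqref{wdvv} in a sequence of five lemmas.

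A simple example explains how this expansion can be avoided. Put $\beta_{ij}=\coth(y_i-y_j)=-\beta_{ji}$ for $i\ne j$. By the addition formula, the functions $X_i=\coth(y_i-z)$ of an auxiliary variable $z$ multiply according to the rule
\begin{equation}\label{model}
    X_iX_j=1-\beta_{ij}(X_i-X_j)\qquad(i\neq j).
\end{equation}
At $z=y_k$ this is the familiar identity
\begin{equation}\label{coth}
    \beta_{ij}\beta_{ik}+\beta_{ji}\beta_{jk}+\beta_{ki}\beta_{kj}=1\qquad(i,j,k\text{ distinct}).
\end{equation}
We show that the tangent algebra of $\Ft$ obeys the same rule \eqref{model}, except that $1$ is replaced by a constant $\mu$ depending on $a,b,c,M$. The relation of \cite{FKS} is just $\mu=1$. The squares of the $X_i$, whose expressions would involve sums over all indices, are not needed, because a skew-symmetric form whose kernel contains a hyperplane is zero.

The ingredients have precedents. Algebras of differentials on a punctured sphere, of which \eqref{model} is a form, underlie the residue method of Marshakov, Mironov and Morozov \cite{MMM}; see also \cite{RS,R}. Shen \cite{S} studied tangent algebras of this kind and deduced associativity from the flatness of a family of connections. Identity \eqref{coth} is used in \cite{FKS} as well, and the hyperplane argument extends the standard observation that the WDVV equations are empty in dimension two. The proof below needs no residues, connections or further genericity assumptions, and it gives necessity together with sufficiency. For the type $A_n$ transform we move the origin to $x^\gamma$, as is done with the pole of the superpotential in \cite{RS}. This produces \eqref{trig} directly, whereas \cite{FKS} first finds the transform entry by entry and then matches cubic monomials. In type $B_n$ we use the substitution of \cite{FKS} and shorten the calculation by homogeneity. All comparisons of proofs refer to the arXiv text of \cite{FKS}, and no result of that paper is assumed.

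Sections \ref{sn.A} and \ref{sn.B} compute the transforms in types $A_n$ and $B_n$. Section \ref{sn.trig}, which can be read independently of them, proves the WDVV criterion for \eqref{trig} and treats the degenerate case $bM+c=0$. Section \ref{sn.comp} translates the transforms into the remaining forms given in \cite{FKS}, so that every theorem of that paper is recovered.

\section{Legendre transform in type \texorpdfstring{$A_n$}{An}}\label{sn.A}
Let $k_1,\dots,k_n\in\CC^\times$ satisfy $\sigma:=1+\sum_ik_i\neq0$, and consider
\begin{equation}\label{ratA}
    F=\sum_{i}k_i(x^i)^2\log x^i+\sum_{i<j}k_ik_j(x^i-x^j)^2\log(x^i-x^j),\qquad \eta=\sum_i x^iF_i .
\end{equation}
Given $\gamma$, define multiplicities and linear coordinates by
\[
    m_\gamma=1,\quad z_\gamma=-x^\gamma;\qquad m_i=k_i,\quad z_i=x^i-x^\gamma\quad(i\ne\gamma).
\]
Thus $\sigma=M+k_\gamma$. Let $\hat z$ be obtained from $\hat x$ by the same linear change, and put $y=\frac{\sigma}{2k_\gamma}\hat z$.

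In the coordinates $z$, the vector $\partial/\partial x^\gamma$ becomes $-\one$. Since $x^i=z_i-z_\gamma$ for $i\neq\gamma$, the Hessian becomes
\begin{equation}\label{hessA}
    \tfrac12F''(u,u)\doteq k_\gamma\sum_im_iu_i^2\log z_i+\sum_{i<j}m_im_j(u_i-u_j)^2\log(z_i-z_j).
\end{equation}
We use a single algebraic identity, which follows on expanding $\sum_{i,j}m_im_jw_i(u_i-u_j)^2$:
\begin{equation}\label{quad}
    \sum_{i<j}m_im_j(w_i+w_j)(u_i-u_j)^2=M\ell(wu^2)-2\ell(u)\ell(wu)+\ell(w)\ell(u^2).
\end{equation}

\begin{lem}\label{lem.A}
In the coordinates $z$ we have $\frac12\eta(u,u)=\sigma\ell(u^2)-\ell(u)^2$, and
\begin{equation}\label{logs}
    \log z_i\doteq\tfrac2\sigma\ell(y)-2y_i,\qquad
    \log(z_i-z_j)\doteq\tfrac2\sigma\ell(y)-(y_i+y_j)+f''(y_i-y_j).
\end{equation}
\end{lem}
\begin{proof}
The form $\eta$ is the derivative of $F''$ along the Euler field, so it is obtained by replacing every logarithm in \eqref{hessA} by $1$. Its value follows from \eqref{quad} with $w=\one$. It is non-degenerate, since $\sigma u=\ell(u)\one$ implies $k_\gamma\ell(u)=0$ and hence $u=0$.

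With the constants of integration taken to be zero, the first condition in \eqref{lt} reads $\sigma\hat z_i-\ell(\hat z)=-k_\gamma\log z_i$. This is an invertible local change of coordinates, and it is the first formula in \eqref{logs}. The second follows from $e^{-2y_i}-e^{-2y_j}=-2e^{-y_i-y_j}\sinh(y_i-y_j)$.
\end{proof}

\begin{thm}[{\cite[Theorems 2.3 and 5.1]{FKS}}]\label{thm.A}
The Legendre transform $S_\gamma$ of \eqref{ratA} is
\[
    \widehat F=\frac{8k_\gamma^2}{\sigma^2}\,\Ft(y),\qquad\text{where}\quad a=-\frac2\sigma,\quad b=1,\quad c=-(\sigma+k_\gamma).
\]
\end{thm}
\begin{proof}
Insert \eqref{logs} into \eqref{hessA}. The common term $\frac2\sigma\ell(y)$ is multiplied by $\frac12\eta(u,u)$, the terms $-2y_i$ give $-2k_\gamma\ell(yu^2)$, and the terms $y_i+y_j$ are summed by \eqref{quad} with $w=y$. Therefore
\begin{multline*}
    \tfrac12F''(u,u)\doteq\sum_{i<j}m_im_jf''(y_i-y_j)(u_i-u_j)^2-\tfrac2\sigma\ell(y)\ell(u)^2\\
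    +\ell(y)\ell(u^2)+2\ell(u)\ell(yu)-(M+2k_\gamma)\ell(yu^2).
\end{multline*}
The right-hand side is the Hessian of \eqref{trig} with respect to $y$, for the stated $a,b,c$. Passing from $y$ to $\hat z$ multiplies a Hessian by $\sigma^2/(4k_\gamma^2)$, so $\widehat F''\doteq F''$.
\end{proof}

\section{Legendre transform in type \texorpdfstring{$B_n$}{Bn}}\label{sn.B}
Let $k_0\in\CC$ and $k_1,\dots,k_n\in\CC^\times$ satisfy $K:=k_0+k_1+\dots+k_n\ne0$. Consider
\begin{equation}\label{ratB}
    F=\sum_i2k_i(k_0+k_i)(x^i)^2\log x^i+\sum_{i<j}\sum_\pm k_ik_j(x^i\pm x^j)^2\log(x^i\pm x^j),
\end{equation}
where $i,j$ range over $1,\dots,n$, again with $\eta=\sum_ix^iF_i$. The second derivatives are
\begin{equation}\label{hessB}
    F_{ij}\doteq2k_ik_j\log\frac{x^i+x^j}{x^i-x^j}\quad(i\ne j),\qquad F_{ii}\doteq2k_i\phi_i,
\end{equation}
where
\[
    \phi_i=2(k_0+k_i)\log x^i+\sum_{j\ne i}k_j\log\big((x^i)^2-(x^j)^2\big).
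\]
The scaling $x\mapsto tx$ adds the same quantity $2K\log t$ to every $\phi_i$. In particular $\eta_{ij}=4Kk_i\delta_{ij}$. With $y_i=K\hat x^i/k_\gamma$ for $i\ne\gamma$, the first condition in \eqref{lt} becomes
\begin{equation}\label{coordB}
    \phi_\gamma=2K\hat x^\gamma,\qquad x^i/x^\gamma=\tanh y_i\quad(i\ne\gamma).
\end{equation}
This is an invertible local change of coordinates: the $y_i$ fix $x$ up to scale, and $\hat x^\gamma$ fixes the scale.

\begin{thm}[{\cite[Theorem 3.3]{FKS}}]\label{thm.B}
The Legendre transform $S_\gamma$ of \eqref{ratB} is
\begin{equation}\label{hatB}
    \widehat F=\frac{2Kk_\gamma}{3}(\hat x^\gamma)^3+2K\hat x^\gamma\sum_{i\ne\gamma}k_i(\hat x^i)^2+\frac{k_\gamma^2}{K^2}\,G(y),
\end{equation}
where
\[
    G=\sum_{i\ne\gamma}k_i\big[4(k_0+K)f(y_i)+(k_i-K)f(2y_i)\big]
    +2\sum_{\substack{i<j\\ i,j\ne\gamma}}\sum_\pm k_ik_jf(y_i\pm y_j).
\]
\end{thm}
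\begin{proof}
The function \eqref{hatB} has $\widehat F_{\gamma\alpha}=4Kk_\alpha\hat x^\alpha\doteq F_{\gamma\alpha}$ for all $\alpha$. For distinct $i,j\neq\gamma$ it has $\widehat F_{ij}=G_{ij}$ and $\widehat F_{ii}=2k_i\phi_\gamma+G_{ii}$, where $G$ is differentiated in $y$. So we must show that
\[
    F_{ij}\doteq G_{ij},\qquad 2k_i(\phi_i-\phi_\gamma)\doteq G_{ii}.
\]
Both left-hand sides are invariant under scaling. We may thus put $x^\gamma=1$, and then
\[
    x^i=\frac{\sinh y_i}{\cosh y_i},\qquad 1-(x^i)^2=\frac1{\cosh^2y_i},\qquad x^i\pm x^j=\frac{\sinh(y_i\pm y_j)}{\cosh y_i\cosh y_j}.
\]
The relation $F_{ij}\doteq G_{ij}$ is immediate from \eqref{hessB}. Moreover,
\begin{align*}
    \phi_i-\phi_\gamma&\doteq2(k_0+k_i)\log x^i+(k_\gamma-k_i)\log\big(1-(x^i)^2\big)+\sum_{j\ne i,\gamma}k_j\log\frac{(x^i)^2-(x^j)^2}{1-(x^j)^2}\\
    &\doteq2(k_0+k_i)f''(y_i)+2(k_i-K)\log\cosh y_i+\sum_{j\ne i,\gamma}\sum_\pm k_jf''(y_i\pm y_j).
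\end{align*}
Since $\log\cosh y_i\doteq f''(2y_i)-f''(y_i)$, this equals $G_{ii}/(2k_i)$ up to a constant.
\end{proof}

\section{The WDVV criterion for the trigonometric family}\label{sn.trig}
In this section $F=\Ft$ is given by \eqref{trig}, with arbitrary $m_i\in\CC^\times$ and $a,b,c\in\CC$. We put $\partial_i=\partial/\partial y_i$, $\eta=\sum_iF_i$ and
\[
    A=aM+2b,\qquad D=bM+c,\qquad N=AM+D=aM^2+3bM+c.
\]

\begin{thm}[{\cite[Theorem 4.1]{FKS}}]\label{thm.main}
Let $D\ne0$ and $N\ne0$. Then $\eta$ is constant and non-degenerate, and the relation
\begin{equation}\label{rel}
    b^3M+3b^2c-ac^2+aM^2+3bM+c=0
\end{equation}
is sufficient for $F$ to satisfy \eqref{wdvv}. For $n\ge3$ it is also necessary.
\end{thm}

Let $T$ be the symmetric trilinear form of third derivatives of $F$, and let $\eps_i=\partial_i/m_i$.

\begin{lem}\label{lem.T}
For all values of the parameters, all $w\in\CC^n$ and $i\ne j$,
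\begin{gather}
    \eta(\eps_i,w)=Dw_i+A\ell(w),\qquad \eta(\one,w)=N\ell(w),\label{eta}\\
    T(\eps_i,\eps_j,w)=b(w_i+w_j)-\beta_{ij}(w_i-w_j)+a\ell(w).\label{T}
\end{gather}
\end{lem}
\begin{proof}
Differentiating \eqref{trig} gives
\begin{multline*}
    T(u,v,w)=\sum_{r<s}m_rm_s\beta_{rs}(u_r-u_s)(v_r-v_s)(w_r-w_s)+a\ell(u)\ell(v)\ell(w)\\
    +b\big(\ell(u)\ell(vw)+\ell(v)\ell(uw)+\ell(w)\ell(uv)\big)+c\ell(uvw).
\end{multline*}
Hence $\eta(v,w)=T(\one,v,w)=D\ell(vw)+A\ell(v)\ell(w)$, and \eqref{eta} follows from $\ell(\eps_iw)=w_i$. For $u=\eps_i$ and $v=\eps_j$ we have $uv=0$, and only the pair $\{r,s\}=\{i,j\}$ contributes to the sum. This gives \eqref{T}.
\end{proof}

Now let $D,N\neq0$. By \eqref{eta}, the form $\eta$ is constant, and a vector $w$ in its kernel has $\ell(w)=0$ and then $w=0$. So we may define a product by $\eta(u\circ v,w)=T(u,v,w)$. It is commutative, its unit is $\one$, and its multiplication operators are self-adjoint with respect to $\eta$.

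\begin{lem}\label{lem.table}
The vectors $X_i=D\eps_i-b\one$ satisfy
\begin{equation}\label{table}
    X_i\circ X_j=\mu\one-\beta_{ij}(X_i-X_j)\qquad(i\ne j),
\end{equation}
where
\begin{equation}\label{mu}
    \mu=b^2+\frac{D(aD-2bA)}{N}=\frac{ac^2-b^3M-3b^2c}{N}.
\end{equation}
In particular, relation \eqref{rel} is equivalent to $\mu=1$.
\end{lem}
\begin{proof}
Multiply \eqref{T} by $D$, and express $Dw_i$, $Dw_j$ and $\ell(w)$ by \eqref{eta}. This gives
\[
    D\,\eps_i\circ\eps_j=b(\eps_i+\eps_j)-\beta_{ij}(\eps_i-\eps_j)+\frac{aD-2bA}{N}\,\one .
\]
Substitution into $X_i\circ X_j=D^2\eps_i\circ\eps_j-bD(\eps_i+\eps_j)+b^2\one$ yields \eqref{table}. The second form of $\mu$ follows from $D(aD-2bA)=a(c^2-b^2M^2)-4b^2(bM+c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Multiplication by $X_i$ is the operator $L_i=\frac{D}{m_i}\eta^{-1}F_i-b$. Thus \eqref{wdvv} says that $[L_i,L_j]=0$ for all $i\neq j$. For distinct $i,j,k$, formulas \eqref{table} and \eqref{coth} give
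\begin{align*}
    (X_i\circ X_j)\circ X_k&=\mu X_k+\beta_{ij}\beta_{ik}(X_i-X_k)+\beta_{ji}\beta_{jk}(X_j-X_k)\\
    &=(\mu-1)X_k+\big[\beta_{ij}\beta_{ik}X_i+\beta_{ji}\beta_{jk}X_j+\beta_{ki}\beta_{kj}X_k\big].
\end{align*}
The expression in square brackets is symmetric in $i,j,k$. Therefore
\begin{equation}\label{comm}
    [L_i,L_j]X_k=(\mu-1)(X_i-X_j).
\end{equation}
Since $X_i-X_j=D(\eps_i-\eps_j)\ne0$, the WDVV equations force $\mu=1$ when $n\ge3$.

Conversely, let $\mu=1$ and $i\ne j$. The form $\omega(u,w)=\eta([L_i,L_j]u,w)$ is skew-symmetric, because $L_i$ and $L_j$ are self-adjoint. Its kernel contains $\one$ by commutativity, and it contains $X_k$ for $k\ne i,j$ by \eqref{comm}. These vectors span the hyperplane $w_i=w_j$. So $\omega$ descends to a skew-symmetric form on a one-dimensional quotient, which must vanish. Hence $[L_i,L_j]=0$.
\end{proof}

The same argument applies when $D=0$, with the matrix $Q=\operatorname{diag}(m_1,\dots,m_n)$ in place of $\eta$.

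\begin{thm}[{\cite[Theorems 4.7 and 4.8]{FKS}}]\label{thm.deg}
Let $D=0$. The condition $b=\pm1$ is sufficient for the equations $F_iQ^{-1}F_j=F_jQ^{-1}F_i$, and it is necessary if $n\ge3$. If it holds, put $g_i=e^{2by_i}$ and $h=a\ell(g)\one-Ag$. Then
\[
    \sum_kh_kF_k=-2bA\,\ell(g)\,Q,
\]
which expresses $Q$ through the $F_k$ when $A\neq0$.
\end{thm}
\begin{proof}
Define $*$ by $Q(u*v,w)=T(u,v,w)$, and put $p_{ij}=b-\beta_{ij}$. By Lemma \ref{lem.T}, we have $\eps_i*\one=A\one$ and $\eps_i*\eps_j=p_{ij}\eps_i+p_{ji}\eps_j+a\one$ for $i\neq j$. Identity \eqref{coth} reads $p_{ij}p_{ki}+p_{ji}p_{kj}=p_{ki}p_{kj}+b^2-1$, so for distinct $i,j,k$
\[
    (\eps_i*\eps_j)*\eps_k=(b^2-1)\eps_k+\big[p_{ij}p_{ik}\eps_i+p_{ji}p_{jk}\eps_j+p_{ki}p_{kj}\eps_k+a(A+2b)\one\big].
\]
The commutator of the multiplications by $\eps_i$ and $\eps_j$ therefore sends $\eps_k$ to $(b^2-1)(\eps_i-\eps_j)$. It also kills $\one$, and the first claim follows as in the previous proof.

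If $b=\pm1$, then $\beta_{ij}(g_i-g_j)=b(g_i+g_j)$. By \eqref{T}, we get $T(\eps_i,\eps_j,g)=a\ell(g)$ and $T(\eps_i,\eps_j,\one)=A$, so $T(\eps_i,\eps_j,h)=0$ for $i\neq j$. Thus $\sum_kh_kF_k$ is diagonal. By \eqref{eta}, its $i$th row sum is $m_i\eta(\eps_i,h)=m_iA\ell(h)=-2bA\ell(g)m_i$.
\end{proof}

\section{Other forms of the transformed solutions}\label{sn.comp}
\subsection{Type \texorpdfstring{$A_n$}{An}}
The parameters in Theorem \ref{thm.A} give $A=2k_\gamma/\sigma$, $D=-2k_\gamma\ne0$ and $N=-2k_\gamma^2/\sigma\ne0$. Here $aD=2bA$, so $\mu=b^2=1$ by \eqref{mu}. The transform is thus one of the solutions in Theorem \ref{thm.main}.

To write it in the coordinates $\hat x$, return to the notation of Section \ref{sn.A} and put $t=\hat x^\gamma$ and $P_r=\sum_{i\ne\gamma}k_i(\hat x^i)^r$. Theorem \ref{thm.A} gives
\[
    \widehat F=C+\frac{8k_\gamma^2}{\sigma^2}\Bigg[\sum_{i\ne\gamma}k_if\Big(\frac{\sigma\hat x^i}{2k_\gamma}\Big)+\sum_{\substack{i<j\\ i,j\ne\gamma}}k_ik_jf\Big(\frac{\sigma(\hat x^i-\hat x^j)}{2k_\gamma}\Big)\Bigg],
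\]
where $C$ is a cubic form. At $t=0$ we have $\ell(\hat z^r)=P_r$, so $C|_{t=0}$ is read off from \eqref{trig}. By \eqref{lt} and Lemma \ref{lem.A},
\[
    \partial_tC=\tfrac12\eta(\hat z,\hat z)=\sigma(P_2-2tP_1+Mt^2)-(P_1-Mt)^2.
\]
Hence
\[
    C=\frac{k_\gamma M}{3}t^3-k_\gamma t^2P_1+t(\sigma P_2-P_1^2)-\frac{2P_1^3-3\sigma P_1P_2+\sigma(\sigma+k_\gamma)P_3}{6k_\gamma}.
\]
This is the formula of \cite[Theorem 2.3]{FKS}, where $C$ is listed by monomials in terms of the entries $\eta_{ii}=2k_i(\sigma-k_i)$ and $\eta_{ij}=-2k_ik_j$ of the metric in the coordinates $x$. Indeed, for distinct $i,j\ne\gamma$, the coefficients of $t^3$, $t^2\hat x^i$, $t(\hat x^i)^2$, $(\hat x^i)^2\hat x^j$ and $(\hat x^i)^3$ in $C$ are
\[
    \frac{\eta_{\gamma\gamma}}6,\qquad\frac{\eta_{i\gamma}}2,\qquad\frac{\eta_{ii}}2,\qquad
    \frac{k_j\eta_{ii}+k_i\eta_{ij}}{4k_\gamma},\qquad
    \frac{k_i(\eta_{ii}-\eta_{\gamma\gamma})}{12k_\gamma}-\frac{\eta_{ii}^2}{24k_ik_\gamma}+\frac{\eta_{i\gamma}}{12}.
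\]
For any three distinct indices, the coefficient of $\hat x^i\hat x^j\hat x^r$ is $-2k_ik_jk_r/k_\gamma$.

\subsection{Type \texorpdfstring{$B_n$}{Bn}}
In this subsection $i,j$ range over $\{1,\dots,n\}\setminus\{\gamma\}$. Given $m_i\in\CC^\times$ and $q,r,s\in\CC$, put
\[
    M=\sum_im_i,\qquad h=r+4s+2q(M-1),\qquad d=r+8s+2q(M-2),\qquad \lambda^2=\frac{2h^3}{qd},
\]
where $q,h,d$ are assumed to be non-zero. With $\tilde f(z)=-f(-\sqrt{-1}\,z)$, the $BC_{n-1}$ family of \cite{AF}, in the normalisation of \cite{FKS}, is
\begin{gather*}
    \widetilde F=\tfrac13\xi_0^3+h\xi_0\sum_im_i\xi_i^2+\lambda\Phi,\\
    \Phi=\sum_im_i\Big[r\tilde f(\xi_i)+\Big(s+\frac q2(m_i-1)\Big)\tilde f(2\xi_i)\Big]+q\sum_{i<j}\sum_\pm m_im_j\tilde f(\xi_i\pm\xi_j).
\end{gather*}

\begin{thm}[{\cite[Theorems 5.2 and 5.3]{FKS}}]
Let the parameters of $\widetilde F$ and of the function $\widehat F$ in \eqref{hatB} be related by
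\begin{equation}\label{par}
    m_i=k_i,\qquad r=2q(k_0+K),\qquad s=\tfrac q2(1-K).
\end{equation}
Then $\widehat F=\frac R\lambda\widetilde F$, where
\[
    R=-\frac{2k_\gamma^2}{qK^2},\qquad \xi_0=\frac{qK\lambda}{h}\,\hat x^\gamma,\qquad \xi_i=\sqrt{-1}\,\frac K{k_\gamma}\hat x^i.
\]
Every $\widehat F$ with $K\ne k_\gamma$ occurs in this way, with any prescribed $R\in\CC^\times$. Every $\widetilde F$ with $q\ne2s$ also occurs.
\end{thm}
\begin{proof}
Relations \eqref{par} give $M=K-k_0-k_\gamma$, and so
\[
    h=2q(K-k_\gamma),\qquad d=-2qk_\gamma,\qquad \lambda^2=-\frac{h^3}{q^2k_\gamma},\qquad \Phi=-\frac q2\,G(y).
\]
In $\frac R\lambda\widetilde F$, the coefficients of $(\hat x^\gamma)^3$, of $\hat x^\gamma\sum_ik_i(\hat x^i)^2$ and of $G$ are therefore
\[
    \frac{Rq^3K^3\lambda^2}{3h^3}=\frac{2Kk_\gamma}3,\qquad -\frac{RqK^3}{k_\gamma^2}=2K,\qquad -\frac{Rq}2=\frac{k_\gamma^2}{K^2},
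\]
as in \eqref{hatB}. If $K\ne k_\gamma$, then \eqref{par} gives $h,d\neq0$ for every $q\ne0$, and $q$ can be chosen to give any $R\neq0$. If instead $\widetilde F$ is given with $q\ne2s$, then \eqref{par} is solved by $K=1-2s/q\ne0$, $k_0=r/(2q)-K$ and $k_\gamma=K-k_0-M=-d/(2q)\ne0$.
\end{proof}

\end{document}
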